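\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\F}{{\bf F}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vv}{{\bf v}}
\newcommand{\Div}{{\rm Div}\,}
\newcommand{\Curl}{{\rm Curl}\,}

\begin{document}

\title{A sharp bound for the scalar current coupling along arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a complex scalar field whose normal Klein-Gordon current couples to a delta-like potential on a surface of arbitrary shape, open or closed, with a position dependent strength. For a uniform plane it is known that a single charge feels no potential, and that the Yukawa interaction across the plane acquires a phase. We show that both facts are the equality case of general inequalities, and we find all the surfaces for which they hold. For any other surface a charge has positive energy everywhere, and the propagator between two charges is attenuated. Our main result is an explicit upper bound for this energy, valid for every mass and every coupling strength, which involves only the edges of the surface and the variation of the coupling. Its constant is optimal: for every compact smooth surface with an edge, the bound is attained to first order in the coupling.
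\end{abstract}

\section{Introduction}

Potentials concentrated on surfaces are a common way of describing thin materials in field theory. Recently Barone, Borges, Flores-Hidalgo, Oliveira and da Silva \cite{Barone} coupled such a potential to the normal component of the Klein-Gordon current. For an infinite plane with a constant coupling $\lambda$ they obtained the exact Green function. They found that a point charge does not interact with the plane. They also found that the Yukawa interaction between charges on opposite sides is modified by two factors, $\alpha$ and $\beta$, which can be collected in a phase,
\begin{equation}
\label{theta}
\alpha+i\beta=\frac{16-\lambda^{2}+8i\lambda}{16+\lambda^{2}}=e^{i\theta}\ ,\qquad \theta=2\arctan\frac{\lambda}{4}\ .
\end{equation}
Their calculation relies on translational invariance, so it does not apply to a sheet that is finite, curved or inhomogeneous.

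Some parts of the general problem have been treated in other contexts. In one dimension this interaction is a singular gauge field, which produces a phase jump \cite{Kurasov}. On hypersurfaces it belongs to the four-parameter family whose self-adjointness and spectrum were studied by Exner and Rohleder \cite{ER}. The edge of a uniform sheet is therefore an Aharonov-Bohm flux line \cite{AB}, also called a monodromy defect, and Green functions are known for straight lines \cite{Dowker,Giombi}. In that geometry the failure of ordinary perturbation theory in the flux is also well known \cite{CR,BL}.

Less is known without symmetry. The diamagnetic inequality \cite{Kato,Simon} says that a gauge field can only reduce the modulus of the Green function, but it does not say by how much. The closest quantitative result we know is due to Franchi and Le Jan \cite{FLJ}. They proved that the total winding of a cloud of Brownian particles around a loop is asymptotically a Cauchy variable, with parameter proportional to the length of the loop. This is the probabilistic counterpart of the limit of small constant $\lambda$, for a massless field and a distant charge.

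In this paper we treat an arbitrary surface $\Sigma$, an arbitrary profile $\lambda(\x)$ and any mass $m\geq0$. Let $|q|^{2}W(\A)$ be the interaction energy of a charge $q$ placed at $\A$. For a smooth surface with edge $\Gamma$, our main result implies
\begin{equation}
\label{intro}
0\leq W(\A)\leq\frac{1}{16\pi^{2}}\left[\oint_{\Gamma}dl\,|\theta|\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}
+\int_{\Sigma}d\Sigma\,|\nabla_{\Sigma}\theta|\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}\right],
\end{equation}
where $\y$ is the integration point and $\nabla_{\Sigma}$ is the tangential gradient. Nothing is assumed to be small, and the edge may be knotted or linked. The constant $1/16\pi^{2}$ cannot be lowered, because for compact $\Sigma$ the edge integral gives $W$ exactly up to terms of second order in the coupling. For the uniform plane the right hand side vanishes, and the one-charge and two-charge results of \cite{Barone} quoted above follow.

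For an ordinary repulsive potential, the first Born term is an upper bound by an elementary variational argument \cite{SR}. Inequality (\ref{intro}) is a gauge field analogue, with the modulus of the field strength in the place of the potential. We are not aware of an earlier bound of this kind for curved flux lines, or even for smooth magnetic fields in three dimensions.

Section \ref{model} defines the model and its Green function. Section \ref{charges} derives exact identities for one and two charges and presents the upper bound, which is proved in the appendix. Section \ref{weak} solves the weak coupling limit and shows that the bound is optimal. Section \ref{strong} deals with infinite coupling, and Section \ref{conclusions} contains our conclusions.

We set $\hbar=c=1$ and take the metric $(+,-,-,-)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

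\section{The current coupling on an arbitrary surface}
\label{model}

Let $\Sigma\subset\mathbb{R}^{3}$ be a locally finite union of compact, oriented, smooth patches $\Sigma_{j}$. Their boundaries are piecewise smooth or empty, and different patches meet only along their boundaries. The coupling $\lambda$ is a real $C^{1}$ function on each patch, and it may jump from one patch to the next. The lagrangian is
\begin{equation}
\label{lagrangian}
{\cal L}=\partial_{\mu}\phi\,\partial^{\mu}\phi^{*}-m^{2}\phi\phi^{*}
-\frac{i}{2}\lambda\,\delta_{\Sigma}\,(\phi^{*}\partial_{n}\phi-\phi\,\partial_{n}\phi^{*})+J\phi^{*}+J^{*}\phi\ ,
\end{equation}
where $\delta_{\Sigma}$ is the surface delta function, ${\bf n}$ is the unit normal and $\partial_{n}={\bf n}\cdot\nabla$. For a stationary source the field equation is
\begin{equation}
\label{field}
(-\nabla^{2}+m^{2})\phi+\frac{i}{2}\lambda\,\delta_{\Sigma}\,\partial_{n}\phi+\frac{i}{2}\nabla\cdot(\lambda\,{\bf n}\,\delta_{\Sigma}\,\phi)=J\ .
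\end{equation}

As in \cite{Barone,Kurasov}, a discontinuous quantity that multiplies $\delta_{\Sigma}$ is replaced by the mean of its two limits. We label by $+$ the side to which ${\bf n}$ points. The double layer in (\ref{field}) cancels when $\phi_{+}-\phi_{-}=\frac{i\lambda}{4}(\phi_{+}+\phi_{-})$, and the single layer cancels when $\partial_{n}\phi$ obeys the same relation. So
\begin{equation}
\label{matching}
\phi_{+}=e^{i\theta}\phi_{-}\ ,\qquad\partial_{n}\phi_{+}=e^{i\theta}\partial_{n}\phi_{-}\ ,
\end{equation}
with $\theta(\x)=2\arctan(\lambda(\x)/4)$. Section \ref{charges} and the appendix use only that $\theta$ is real and $C^{1}$ on each patch.

At the edges we demand finite energy. Precisely, as in \cite{ER}, we define the theory by its quadratic form,
\begin{equation}
Q(\psi)=\int d^{3}\x\,\big(|\nabla\psi|^{2}+m^{2}|\psi|^{2}\big)\ ,
\end{equation}
on the space ${\cal H}$ of functions $\psi\in L^{6}(\mathbb{R}^{3})$ with $Q(\psi)<\infty$ and $\psi_{+}=e^{i\theta}\psi_{-}$. Here and below, gradients of discontinuous functions are taken away from $\Sigma$. The second condition in (\ref{matching}) is the natural boundary condition of this form. The modulus $|\psi|$ has no jump and the edges have zero area, so $|\psi|$ is weakly differentiable in all space, with $|\nabla|\psi||\leq|\nabla\psi|$. The Sobolev and Hardy inequalities thus hold in ${\cal H}$, which is a Hilbert space with squared norm $Q$.

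Let us construct the static Green function $G(\x,\A)$ for $\A\notin\Sigma$. We put the origin at $\A$ and write, with $r=|\x|$,
\begin{equation}
\label{defg}
g(\x)=\frac{e^{-mr}}{4\pi r}\ ,\qquad\vb=\frac{\nabla g}{g}=-\gamma\,\hat{\x}\ ,\qquad\gamma=m+\frac{1}{r}\ .
\end{equation}
Take a smooth function $0\leq\zeta\leq1$, equal to $1$ near the origin, with compact support disjoint from $\Sigma$. Then
\begin{equation}
\label{cutoff}
(-\nabla^{2}+m^{2})(\zeta g)=\delta^{3}(\x)+\varrho\ ,\qquad\varrho=-g^{-1}\nabla\cdot(g^{2}\nabla\zeta)\ ,
\end{equation}
and $\varrho$ is smooth. Therefore
\begin{equation}
\label{defG}
G(\x,\A)=\zeta g+\psi_{0}\ ,
\end{equation}
where $\psi_{0}\in{\cal H}$ is the solution with source $-\varrho$, that is, the unique minimizer of $Q(\psi)+2\,{\rm Re}\int\varrho\,\psi$.

\section{Stationary charges near the surface}
\label{charges}

The energy of a stationary source is $E=-\int d^{3}\x\,d^{3}\y\,J^{*}(\x)G(\x,\y)J(\y)$. A point charge corresponds to $J=q\,\delta^{3}(\x-\A)$, where $q=(q_{1}+iq_{2})/\sqrt{2}$ in the notation of \cite{Barone}.

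\subsection{One charge}
\label{one}

After the free self-energy is removed, the energy of one charge is $|q|^{2}W(\A)$, with
\begin{equation}
W(\A)=\lim_{\x\to0}\big[g(\x)-G(\x,\A)\big]=-\psi_{0}(0)\ .
\end{equation}

We obtain a variational formula for $W$ by factoring out the free solution, a device used for magnetic ground states in \cite{LOC}. Since $\nabla\cdot\vb+|\vb|^{2}=m^{2}$ for $r>0$, any $\psi\in{\cal H}$ satisfies
\[
g^{2}|\nabla(\psi/g)|^{2}=|\nabla\psi|^{2}+m^{2}|\psi|^{2}-\nabla\cdot(\vb|\psi|^{2})\ .
\]
The divergence integrates to zero. Indeed, $|\psi|^{2}$ has no jump, and $\gamma|\psi|^{2}/r$ is integrable by Hardy's inequality, so cutoffs at small and large $r$ leave no remainder. Hence
\begin{equation}
\label{ground}
\int d^{3}\x\,g^{2}|\nabla(\psi/g)|^{2}=Q(\psi)\ .
\end{equation}

We call a function $u$ \emph{admissible} if $u=\zeta+\psi/g$ with $\psi\in{\cal H}$. For such a function, (\ref{cutoff}) and (\ref{ground}) give
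\begin{equation}
\int g^{2}|\nabla u|^{2}=\int g^{2}|\nabla\zeta|^{2}+2\,{\rm Re}\int\varrho\,\psi+Q(\psi)\ .
\end{equation}
The minimum is reached only at $\psi=\psi_{0}$, and it equals $\int g^{2}|\nabla\zeta|^{2}+\int\varrho\,\psi_{0}$. On the other hand, integrating (\ref{cutoff}) against $\psi_{0}$ yields
\[
\psi_{0}(0)+\int\varrho\,\psi_{0}=-\int\zeta g\varrho=-\int g^{2}|\nabla\zeta|^{2}\ .
\]
So the minimum is $-\psi_{0}(0)$, and we arrive at
\begin{equation}
\label{variational}
W(\A)=\min_{u\ {\rm admissible}}\int d^{3}\x\,g^{2}|\nabla u|^{2}\ ,\qquad
\mbox{attained at }\ u_{0}(\x)=\frac{G(\x,\A)}{g(\x)}\ .
\end{equation}

In particular $W\geq0$. Let us call the potential \emph{transparent} if there is a function $h$ of modulus one, constant on each component of $\mathbb{R}^{3}\setminus\Sigma$, with $h_{+}=e^{i\theta}h_{-}$. If $W$ vanishes at one point, then $\nabla u_{0}=0$. As $|u_{0}|$ has no jump and $u_{0}(0)=1$, we can take $h=u_{0}$. Conversely, if $h$ exists, then $h/h(\A)$ is admissible and has zero gradient, for any $\A$. In that case
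\begin{equation}
\label{transparent}
W\equiv0\ ,\qquad G(\x,\y)=h(\x)\,h^{*}(\y)\,g(\x-\y)\ .
\end{equation}

Therefore \emph{either the potential is transparent and (\ref{transparent}) holds, or $W(\A)>0$ at every point off $\Sigma$}. This is the analogue of the equality criterion for magnetic ground states \cite{Helffer}. Uniform planes and uniform closed surfaces of any shape are transparent. A free edge with $\lambda\neq0$, or a non-constant $\lambda$ on a connected patch, destroys transparency.

\subsection{Two charges}
\label{two}

For charges $q_{A}$ at the origin and $q_{B}$ at $\B\notin\Sigma$, the interaction energy is
\begin{equation}
E_{INT}=|q_{A}|^{2}W(\A)+|q_{B}|^{2}W(\B)-2\,{\rm Re}\big[q_{B}^{*}\,u_{0}(\B)\,q_{A}\big]\,g(\B)\ .
\end{equation}
Thus $u_{0}(\B)$ is the general form of the factor $\alpha+i\beta$ in (\ref{theta}). Equation (\ref{variational}) is then a sum rule: the energy of one charge measures how much this factor depends on the position of the other.

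The factor satisfies $|u_{0}|\leq1$. To see this, replace $u_{0}$ by $u_{0}/\max(1,|u_{0}|)$. This preserves the jump condition and increases neither $|\nabla u_{0}|$ nor $|u_{0}-\zeta|$. The new function is admissible, by Hardy's inequality, so it coincides with the unique minimizer.

Now take a real smooth $\xi$, with compact support that avoids the origin but may cross $\Sigma$. The function $(1+t\xi)u_{0}$ is admissible, and stationarity at $t=0$ gives
\[
\int g^{2}\big(\nabla|u_{0}|^{2}\cdot\nabla\xi+2\xi|\nabla u_{0}|^{2}\big)=0\ .
\]
This means that $(-\nabla^{2}+m^{2})[g(1-|u_{0}|^{2})]=2g|\nabla u_{0}|^{2}$ for $r>0$. The bracket is bounded near the origin, so the equation holds there too. Being non-negative, the bracket is the Yukawa potential of the right hand side plus a non-negative homogeneous solution. The latter is at most $g$, so it vanishes by the maximum principle. Hence
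\begin{equation}
\label{modulus}
1-|u_{0}(\B)|^{2}=\frac{2}{g(\B)}\int d^{3}\y\,g(\B-\y)\,g(\y)\,|\nabla u_{0}(\y)|^{2}\ .
\end{equation}
So the relation $\alpha^{2}+\beta^{2}=1$ holds for transparent potentials only. In all other cases $\alpha^{2}+\beta^{2}<1$ for every pair of distinct points, even when they are on the same side of $\Sigma$.

\subsection{The upper bound}
\label{bound}

The jump (\ref{matching}) is the one produced by the vector potential $\V=\theta\,{\bf n}\,\delta_{\Sigma}$. By Stokes' theorem, its field strength is the vector measure
\begin{equation}
\label{flux}
\F=\nabla\times\V=\sum_{j}\Big[(\nabla_{\Sigma}\theta\times{\bf n})\,\delta_{\Sigma_{j}}+\theta\,{\bf t}\,\delta_{\partial\Sigma_{j}}\Big]\ ,
\end{equation}
where ${\bf t}$ is the oriented unit tangent. Let $\sigma=|\F|$ be its total variation. Then $d\sigma=|\nabla_{\Sigma}\theta|\,d\Sigma$ inside a patch, and $d\sigma=|\theta|\,dl$ on a free edge. On a seam between two equally oriented patches, $d\sigma$ is the modulus of the jump of $\theta$ times $dl$. For a positive measure $\sigma$ we define
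\begin{equation}
\label{defw}
w[\sigma](\x)=\frac{1}{g(\x)}\int d\sigma(\y)\,g(\x-\y)\,g(\y)\ ,\qquad
\Phi[\sigma]=\int d\sigma\,g^{2}\big(1-e^{-2w[\sigma]}\big)\ ,
\end{equation}
with $e^{-\infty}=0$.

Our main result is the following. \emph{For every surface and coupling as in Section \ref{model}, every $m\geq0$ and every $\A\notin\Sigma$ for which the last integral below is finite,}
\begin{equation}
\label{main}
\boxed{\ 0\leq W(\A)\leq\Phi[\sigma]\leq\int d\sigma(\y)\,\frac{e^{-2m|\y-\A|}}{16\pi^{2}|\y-\A|^{2}}\ }
\end{equation}
Only the middle inequality remains to be shown. It is proved in the appendix, by inserting in (\ref{variational}) a limit of trial functions of modulus $e^{-w}$. This choice is suggested by the two-dimensional zero modes of Aharonov and Casher \cite{AC}, for which the modulus and the phase have the same energy density. In three dimensions that pointwise equality is lost. We replace it by an integral identity, equation (\ref{identity}), which shows that the phase never costs more energy than the modulus.

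\subsubsection{Interpreting the bound}

For a uniform sheet with edge $\Gamma$, (\ref{main}) gives
\begin{equation}
\label{uniform}
W(\A)\leq\frac{\arctan(|\lambda|/4)}{8\pi^{2}}\oint_{\Gamma}dl\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}\ .
\end{equation}
For a plane or a closed surface with a smooth profile, it gives
\begin{equation}
\label{profile}
W(\A)\leq\frac{1}{2\pi^{2}}\int_{\Sigma}d\Sigma\,\frac{|\nabla_{\Sigma}\lambda|}{16+\lambda^{2}}\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}\ .
\end{equation}
These formulas limit how far a finite or imperfect sheet can depart from the null result of \cite{Barone}.

As a check, take a uniform half-plane, $m=0$, and a charge at distance $d$ from the edge. With $\nu=|\theta|/2\pi$, the known coincidence limit for a straight flux line \cite{Dowker} reads, in our conventions,
\begin{equation}
\label{halfplane}
W=\frac{(1-2\nu)\tan\pi\nu}{8\pi d}\ ,
\end{equation}
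while (\ref{uniform}) gives $\nu/8d$. The ratio of (\ref{halfplane}) to the bound tends to $1$ as $\lambda\to0$, and to $4/\pi^{2}$ as $\lambda\to\infty$.

The bound also controls the quantum fluctuations. The Euclidean propagator at frequency $p$ is the static Green function with mass $\sqrt{m^{2}+p^{2}}$. Integrating (\ref{main}) with $dp/2\pi$, we find for the shift caused by the surface
\begin{equation}
0\leq-\langle\phi\phi^{*}(\A)\rangle_{\rm ren}\leq\int d\sigma(\y)\,\frac{m\,K_{1}(2m|\y-\A|)}{16\pi^{3}|\y-\A|^{2}}\ ,
\end{equation}
where $K_{1}$ is the modified Bessel function.

\section{The limit $\lambda\to0$}
\label{weak}

In this section $\Sigma$ is a compact, smooth, oriented, embedded surface with a smooth edge $\Gamma$. We take $\lambda=\lambda_{0}\,\ell(\x)$, with $\ell$ a fixed $C^{1}$ function, and let $\lambda_{0}\to0^{+}$. Constants may depend on $\Sigma$, $\ell$, $m$ and the positions of the charges, but not on $\lambda_{0}$.

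In $\Phi[\sigma]$ we bound $1-e^{-2w}$ by $1$ on $\Gamma$ and by $2w$ on the rest of $\Sigma$. The integral $\int_{\Sigma}d\Sigma(\x)\,g(\x-\y)$ is bounded in $\y$, so $\int_{\Sigma}d\Sigma\,w=O(\lambda_{0})$. Since $|\nabla_{\Sigma}\theta|=O(\lambda_{0})$, (\ref{main}) gives
\begin{equation}
\label{upper}
W\leq\oint_{\Gamma}dl\,|\theta|\,g^{2}+C\lambda_{0}^{2}\ .
\end{equation}

To obtain the opposite inequality, we surround $\Gamma$ by a tube ${\cal T}$ of small fixed radius $s_{0}$, whose closure avoids the charges. We use the arc length $l$ and polar coordinates $(s,\varphi)$ in the normal discs, so that $d^{3}\x=(1+O(s))\,s\,ds\,d\varphi\,dl$. Each circle of constant $l$ and $s$ crosses $\Sigma$ once. Let $2\pi\nu(l,s)$ be the value of $|\theta|$ at the crossing. Then $\nu<1/2$, $\nu=O(\lambda_{0})$ and $\nu(l,s)=\nu(l,0)+O(\lambda_{0}s)$. With $R=|u_{0}|\leq1$, a Fourier expansion on the circle gives, as in \cite{LW},
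\begin{equation}
\label{circle}
\int d\varphi\,|\partial_{\varphi}u_{0}|^{2}\geq\nu^{2}I(l,s)\ ,\qquad I(l,s)=\int d\varphi\,R^{2}\ .
\end{equation}

We define
\begin{equation}
D=\partial_{s}R-\frac{\nu R}{s}\ ,\qquad{\cal D}=\int_{\cal T}dl\,ds\,d\varphi\,sD^{2}\ ,\qquad
{\cal O}=\int_{\mathbb{R}^{3}\setminus{\cal T}}d^{3}\x\,g^{2}|\nabla u_{0}|^{2}\ .
\end{equation}
Let $\omega$ be a fixed positive smooth function on the closed tube, and $\omega_{l}$ its value on $\Gamma$. Using (\ref{circle}) and completing the square, we have
\begin{equation}
\label{square}
\int_{\cal T}d^{3}\x\,\omega|\nabla u_{0}|^{2}\geq\int_{\cal T}dl\,ds\,d\varphi\,\omega_{l}\,e^{-Cs}\big[sD^{2}+\nu\,\partial_{s}(R^{2})\big]\ .
\end{equation}

The last term is evaluated in three steps.

1) We replace $e^{-Cs}\nu(l,s)$ by $\nu(l,0)$. Since $s|\partial_{s}(R^{2})|\leq2s|D|+2\nu$, the error is at most $C\lambda_{0}(\sqrt{\cal D}+\lambda_{0})$.

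2) For almost every $l$ with $\nu(l,0)>0$, finite energy and (\ref{circle}) make $I/s$ and $\partial_{s}I$ integrable near $s=0$. So $I\to0$ there, and $\int_{0}^{s_{0}}ds\,\partial_{s}I=I(l,s_{0})$.

3) We replace $I(l,s_{0})$ by $2\pi$. Near the origin, $|1-u_{0}(r\hat{\x})|^{2}\leq r\int_{0}^{r}dr'\,|\nabla u_{0}(r'\hat{\x})|^{2}$. As $g^{2}$ behaves like $r^{-2}$, the integral of $(1-R)^{2}$ over a small ball is at most $C{\cal O}$. The Poincar\'e and trace inequalities, on a large ball with the tube removed, then give $\oint dl\,[2\pi-I(l,s_{0})]\leq C\sqrt{\cal O}$. So the error is at most $C\lambda_{0}\sqrt{\cal O}$.

In this way (\ref{square}) becomes
\begin{equation}
\label{lower}
\int_{\cal T}d^{3}\x\,\omega|\nabla u_{0}|^{2}\geq\oint_{\Gamma}dl\,|\theta|\,\omega+c\,{\cal D}
-C\lambda_{0}\big(\lambda_{0}+\sqrt{\cal D}+\sqrt{\cal O}\big)\ .
\end{equation}
We set $\omega=g^{2}$ and add ${\cal O}$ to both sides, so that the left hand side is $W$. Comparison with (\ref{upper}) forces ${\cal D}+{\cal O}=O(\lambda_{0}^{2})$. Using $\theta=\lambda/2+O(\lambda_{0}^{3})$, we conclude that
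\begin{equation}
\label{edgelaw}
W(\A)=\frac{1}{32\pi^{2}}\oint_{\Gamma}dl\,|\lambda(\y)|\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}+O(\lambda_{0}^{2})\ .
\end{equation}

For constant $\lambda$, the ratio of $W$ to the right hand side of (\ref{main}) thus tends to one. So \emph{the constant in (\ref{main}) is optimal, for every such surface, every mass and every position of the charge}. The leading term depends on $|\lambda|$, so no power series in the coupling can produce it.

The same estimates determine the attenuation between two charges. Apply (\ref{lower}) to $\omega$ and to $C'g^{2}-\omega$, with $C'$ so large that this weight is positive, and use (\ref{upper}). The result is
\[
\int_{\cal T}d^{3}\x\,\omega|\nabla u_{0}|^{2}=\oint_{\Gamma}dl\,|\theta|\,\omega+O(\lambda_{0}^{2})\ .
\]
We use it in (\ref{modulus}), with $\omega(\y)=g(\B-\y)g(\y)$. The exterior of the tube contributes at most $C{\cal O}$. Away from $\B$ this follows from $g(\B-\y)\leq Cg(\y)$. Near $\B$ it follows from the interior estimate $|\nabla u_{0}|^{2}\leq C{\cal O}$ for the equation $\nabla\cdot(g^{2}\nabla u_{0})=0$. Taking the square root and restoring $\A$, we get
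\begin{equation}
\label{attenuation}
\sqrt{\alpha^{2}+\beta^{2}}=1-\frac{1}{2}\oint_{\Gamma}dl\,|\lambda(\y)|\,\frac{g(\B-\y)\,g(\y-\A)}{g(\B-\A)}+O(\lambda_{0}^{2})\ .
\end{equation}

\section{The limit $\lambda\to\infty$}
\label{strong}

Infinite coupling corresponds to $\theta=\pi$, for which $\phi$ and $\partial_{n}\phi$ change sign across $\Sigma$. Their mean values on the surface then vanish. This is the content of the Dirichlet, Neumann and MIT-like conditions found in \cite{Barone}, and it holds for any shape. These conditions concern the mean values only. The normal current has the same limit on both faces, and this limit need not be zero, as the mode ${\rm sgn}(x^{3})\,e^{ikx^{3}}$ of the plane $x^{3}=0$ shows.

Our bound measures how far the surface is from a mirror. For a uniform sheet, (\ref{uniform}) gives
\begin{equation}
W(\A)\leq\frac{1}{16\pi}\oint_{\Gamma}dl\,\frac{e^{-2m|\y-\A|}}{|\y-\A|^{2}}\qquad\mbox{for all }\ |\lambda|\leq\infty\ .
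\end{equation}
So the energy stays bounded when the distance $z$ from the charge to an interior point of the sheet goes to zero. For a smooth profile on a compact surface, (\ref{main}) allows at most a growth like $\ln(1/z)$. A Dirichlet plane gives instead $W=e^{-2mz}/8\pi z$.

\section{Conclusions and Final Remarks}
\label{conclusions}

We have extended the analysis of the scalar current coupling from the uniform plane to arbitrary surfaces and profiles. The absence of interaction with one charge, and the pure phase between two charges, occur exactly for the transparent potentials. In all other cases the energy of a charge is positive, and the propagator is attenuated according to (\ref{modulus}).

The energy obeys the bound (\ref{main}) at every coupling. At weak coupling, the energy and the attenuation are given by the edge integrals (\ref{edgelaw}) and (\ref{attenuation}), and the first of these shows that the constant in the bound is the best possible.

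This optimality refers to a constant valid for all couplings. We have not determined the best factor in (\ref{uniform}) for a fixed finite $\lambda$. That question, and the extension to non-abelian currents, remain open.

\appendix
\section{Appendix: the boundedness of the interaction energy}

Here we prove that $W\leq\Phi[\sigma]$. We first treat a smooth field strength, and then concentrate it on the surface. The charge is at the origin.

\subsection{A smooth field strength}
\label{smooth}

Let $\F$ be a smooth divergence-free field and $\sigma\geq|\F|$ a smooth function, both with compact support not containing the origin. Put $w=w[\sigma]$. We shall construct a field $\U$, smooth for $r>0$ and bounded near the origin, such that
\begin{equation}
\label{goal}
\nabla\times\U=\F\ ,\qquad\int d^{3}\x\,g^{2}e^{-2w}\big(|\nabla w|^{2}+|\U|^{2}\big)\leq\Phi[\sigma]\ .
\end{equation}
The case $\sigma\equiv0$ is trivial, so we assume $w>0$ for $r>0$.

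We write $\langle X\rangle=\int d^{3}\x\,g^{2}X$ and introduce the weighted operators
\[
\Div{\bf X}=(\nabla+2\vb)\cdot{\bf X}\ ,\qquad\Curl{\bf X}=(\nabla+2\vb)\times{\bf X}\ ,\qquad L=\nabla^{2}+2\vb\cdot\nabla\ .
\]
For $r>0$ we have $g^{2}\Div{\bf X}=\nabla\cdot(g^{2}{\bf X})$ and $-gLX=(-\nabla^{2}+m^{2})(gX)$. In particular $-Lw=\sigma$. Expanding $\nabla\times(\vb\times{\bf X})$, we find a weighted Bochner formula of the type used in \cite{Witten},
\begin{equation}
\label{bochner}
\nabla\times\Curl{\bf X}-(\nabla+2\vb)(\nabla\cdot{\bf X})=-L{\bf X}+\mathbb{M}{\bf X}\ ,
\end{equation}
with $\mathbb{M}_{ij}=2(\partial_{j}b_{i}-\delta_{ij}\nabla\cdot\vb)$. From (\ref{defg}),
\begin{equation}
\label{M}
\mathbb{M}_{ij}=\frac{4\gamma}{r}\,\hat{x}_{i}\hat{x}_{j}+\frac{2m}{r}\,(\delta_{ij}-\hat{x}_{i}\hat{x}_{j})\ .
\end{equation}
This matrix is non-negative for every $m\geq0$, which is the property of the Yukawa function that the proof needs.

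\paragraph{Construction of $\U$.}
Let $\tilde{w}=gw$, and let $\tilde{\va}$ be the finite energy solution in $\mathbb{R}^{3}$ of
\begin{equation}
\label{defa}
(-\nabla^{2}+m^{2}+\mathbb{M})\,\tilde{\va}=g\F\ .
\end{equation}
It exists by the Lax-Milgram theorem and Hardy's inequality, because $0\leq\mathbb{M}\leq4\gamma^{2}$, and it is smooth for $r>0$.

We compare it with $\tilde{w}$, which solves $(-\nabla^{2}+m^{2})\tilde{w}=g\sigma$, by Kato's argument \cite{Kato}. Put $\xi=\max(|\tilde{\va}|-\tilde{w},0)$ and test (\ref{defa}) with $\xi\,\tilde{\va}/|\tilde{\va}|$. Dropping non-negative terms, we get
\[
\int\big(\nabla|\tilde{\va}|\cdot\nabla\xi+m^{2}|\tilde{\va}|\xi\big)\leq\int g\sigma\xi
=\int\big(\nabla\tilde{w}\cdot\nabla\xi+m^{2}\tilde{w}\xi\big)\ .
\]
So $\int(|\nabla\xi|^{2}+m^{2}\xi^{2})\leq0$, which means $|\tilde{\va}|\leq\tilde{w}$. We define
\begin{equation}
\va=\tilde{\va}/g\ ,\qquad\vv=\va/w\ ,\qquad\U=\Curl\va\ ,
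\end{equation}
so that $-L\va+\mathbb{M}\va=\F$ and $|\vv|\leq1$.

The function $\tilde{w}$ is smooth and positive in all space, and it is comparable to $g$ at infinity. Interior gradient estimates on balls of radius $1/(2\gamma)$ give $|\nabla\tilde{\va}|+|\nabla\tilde{w}|\leq C\gamma\tilde{w}$. Hence
\begin{equation}
\label{gradients}
|\nabla w|+|\nabla\va|+|\U|\leq C\gamma w\ ,\qquad|\nabla\vv|+|\Curl\vv|\leq C\gamma\ .
\end{equation}
Near the origin $w=O(r)$, so $\nabla w$ and $\U$ are bounded there.

Next we show that $\nabla\cdot\va=0$. The divergence of (\ref{bochner}), with ${\bf X}=\va$, shows that $H=g^{2}\nabla\cdot\va$ solves $\nabla\cdot(g^{-2}\nabla H)=0$ for $r>0$. By (\ref{gradients}), $H=O(r^{-2})$ at the origin and $H\to0$ at infinity. The function $H_{0}=1+\int_{r}^{\infty}ds\,g(s)^{2}/s^{2}$ solves the same equation and grows like $r^{-3}$ at the origin. The maximum principle gives $|H|\leq tH_{0}$ for every $t>0$, so $H=0$. Equation (\ref{bochner}) now gives $\nabla\times\U=\F$.

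\paragraph{The energy identity.}
Let us define
\[
p=|\vv|^{2}\ ,\qquad S=|\Curl\vv|^{2}+(\nabla\cdot\vv)^{2}\ ,\qquad T=|\nabla\vv|^{2}+\vv\cdot\mathbb{M}\vv\ ,
\]
\[
{\bf Y}=\vv\times\Curl\vv+\vv\,(\nabla\cdot\vv)-\tfrac{1}{2}\nabla p\ .
\]
Both $S$ and $T$ are non-negative. We need three pointwise relations,
\begin{align}
\Div{\bf Y}&=S-T\ ,\label{p1}\\
|\U|^{2}&=w^{2}S+2w\nabla w\cdot{\bf Y}+p|\nabla w|^{2}+w\nabla w\cdot\nabla p\ ,\label{p2}\\
\tfrac{1}{2}\Div(w^{2}\nabla p)&=w^{2}T+w\,(\sigma p-\vv\cdot\F)\ .\label{p3}
\end{align}
Relation (\ref{p1}) follows from (\ref{bochner}) with ${\bf X}=\vv$, together with
\[
\Div(\vv\times{\bf Z})={\bf Z}\cdot\Curl\vv-\vv\cdot(\nabla\times{\bf Z})\ ,\qquad\tfrac{1}{2}Lp=|\nabla\vv|^{2}+\vv\cdot L\vv\ .
\]
Relation (\ref{p2}) is the sum of the squares of
\[
\U=w\,\Curl\vv+\nabla w\times\vv\ ,\qquad0=\nabla\cdot\va=w\,\nabla\cdot\vv+\nabla w\cdot\vv\ .
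\]
Relation (\ref{p3}) follows from $\Div(w^{2}\nabla v_{i})=wLa_{i}-a_{i}Lw=w^{2}(\mathbb{M}\vv)_{i}+w(\sigma v_{i}-F_{i})$.

Now put $f=e^{-2w}$ and
\[
P=\int_{0}^{w}ds\,e^{-2s}=\frac{1-e^{-2w}}{2}\ ,\qquad K=2\int_{0}^{w}ds\,s\,e^{-2s}\ .
\]
Integrating by parts, with $-Lw=\sigma$, (\ref{p1}) and (\ref{p3}), we get
\begin{align}
\langle f|\nabla w|^{2}\rangle&=\langle\nabla P\cdot\nabla w\rangle=\langle P\sigma\rangle\ ,\label{i0}\\
\langle2fw\nabla w\cdot{\bf Y}\rangle&=\langle\nabla K\cdot{\bf Y}\rangle=\langle K(T-S)\rangle\ ,\label{i1}\\
\langle fp|\nabla w|^{2}\rangle&=\langle Pp\,\sigma\rangle-\langle P\,\nabla w\cdot\nabla p\rangle\ ,\label{i2}\\
\langle(wf-P)\nabla w\cdot\nabla p\rangle&=\langle w^{2}\nabla(P/w)\cdot\nabla p\rangle
=-2\langle wPT\rangle-2\langle P(\sigma p-\vv\cdot\F)\rangle\ .\label{i3}
\end{align}
Since $P\leq w$ and $K\leq w^{2}$, the bounds (\ref{gradients}) show that all these integrals converge. They also show that each boundary term on a sphere of radius $r$ is at most $Cr^{2}\gamma\max\tilde{w}^{2}$, with the maximum taken on that sphere. This vanishes as $r\to0$ and as $r\to\infty$, also for $m=0$.

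We multiply (\ref{p2}) by $f$, integrate, and insert (\ref{i1})--(\ref{i3}). The result is
\begin{equation}
\label{identity}
\langle f|\U|^{2}\rangle+\big\langle(K-w^{2}f)\,S\big\rangle+\big\langle(2wP-K)\,T\big\rangle
=\big\langle P\,(2\vv\cdot\F-\sigma p)\big\rangle\ .
\end{equation}
The coefficients on the left hand side are non-negative,
\[
K-w^{2}f=2\int_{0}^{w}ds\,s\,(e^{-2s}-e^{-2w})\geq0\ ,\qquad2wP-K=2\int_{0}^{w}ds\,(w-s)\,e^{-2s}\geq0\ .
\]
On the right hand side, $2\vv\cdot\F-\sigma p\leq\sigma(2|\vv|-|\vv|^{2})\leq\sigma$. Therefore $\langle f|\U|^{2}\rangle\leq\langle P\sigma\rangle$. Adding (\ref{i0}), and noting that $2\langle P\sigma\rangle=\Phi[\sigma]$, we obtain (\ref{goal}).

\subsection{A field strength concentrated on the surface}

We return to $\V$, $\F$ and $\sigma$ of Section \ref{bound}, with $\int d\sigma\,g^{2}<\infty$. The smoothing below serves only to produce an admissible function for (\ref{variational}).

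\paragraph{Smoothing.}
Let $\eta_{\epsilon}\geq0$ be a smooth radial function of unit integral, supported in $r\leq\epsilon$, with $\epsilon$ small compared with the distance from the origin to $\Sigma$. Denote by $\V_{\epsilon}$, $\F_{\epsilon}$ and $\sigma_{\epsilon}$ the convolutions with $\eta_{\epsilon}$. Then $\nabla\times\V_{\epsilon}=\F_{\epsilon}$ and $|\F_{\epsilon}|\leq\sigma_{\epsilon}$.

There is a number $\kappa=1+O(\epsilon)$, $\kappa\geq1$, with two properties. First, $g$ changes by a factor at most $\kappa$ within a distance $\epsilon$ of any point of $\Sigma$, because $\vb$ is bounded there. Second, $\eta_{\epsilon}*g\leq\kappa g$, because the mean of $g$ over a sphere of radius $t$ is at most $\sinh(mt)/(mt)$ times its value at the center. It follows that $g\sigma_{\epsilon}\leq\kappa\,\eta_{\epsilon}*(g\sigma)$, and then that $\eta_{\epsilon}*w[\sigma_{\epsilon}]\leq\kappa^{4}w[\sigma]$ on $\Sigma$. By Jensen's inequality and the concavity of $1-e^{-2w}$,
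\begin{equation}
\label{jensen}
\Phi[\sigma_{\epsilon}]=\int d\sigma\ \eta_{\epsilon}*\Big[g^{2}\big(1-e^{-2w[\sigma_{\epsilon}]}\big)\Big]
\leq\kappa^{2}\int d\sigma\,g^{2}\big(1-e^{-2\kappa^{4}w[\sigma]}\big)\leq\kappa^{6}\,\Phi[\sigma]\ .
\end{equation}

\paragraph{Truncation.}
This step is needed only when $\F$ has unbounded support. Fix $\epsilon$. For a large integer $k$, take a radial cutoff $\xi_{k}$ that falls from $1$ to $0$ strictly inside $k<r<k+1$, with $|\nabla\xi_{k}|\leq C$. The function $\F_{\epsilon}\cdot\nabla\xi_{k}$ has zero integral.

Bogovskii's construction \cite{Bogovskii} writes any smooth function of zero integral, compactly supported in a shell, as the divergence of a smooth field compactly supported in the same shell. It uses finitely many kernels of order $|\x-\y|^{-2}$, so it is bounded in $L^{1}$. By scaling, we get ${\bf Z}_{k}$ supported in $k<r<2k$ with
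\[
\nabla\cdot{\bf Z}_{k}=\F_{\epsilon}\cdot\nabla\xi_{k}\ ,\qquad\int|{\bf Z}_{k}|\leq Ck\int_{k<r<k+1}\sigma_{\epsilon}\ .
\]
Choose a smooth $\tau_{k}\geq|{\bf Z}_{k}|$, supported in the same shell, with $\langle\tau_{k}\rangle\leq\langle|{\bf Z}_{k}|\rangle+1/k$. As $g$ is decreasing and $g(k)\leq Cg(k+1)$,
\[
\langle\tau_{k}\rangle\leq Ck\int_{k<r<k+1}g^{2}\sigma_{\epsilon}+\frac{1}{k}\ .
\]
The integrals on the right are summable in $k$, so $\langle\tau_{k}\rangle\to0$ along a subsequence. Along it $w[\tau_{k}]\to0$ pointwise, since $g(\x-\y)/g(\y)$ is bounded for fixed $\x$ and large $\y$.

The pair $\F'=\xi_{k}\F_{\epsilon}-{\bf Z}_{k}$, $\sigma'=\xi_{k}\sigma_{\epsilon}+\tau_{k}$ satisfies the hypotheses of Section \ref{smooth}, and
\[
\Phi[\sigma']\leq\Big\langle\sigma_{\epsilon}\big(1-e^{-2w[\sigma_{\epsilon}]-2w[\tau_{k}]}\big)\Big\rangle+\langle\tau_{k}\rangle\ .
\]
By dominated convergence, we can choose $k\geq1/\epsilon$ such that $\Phi[\sigma']\leq\Phi[\sigma_{\epsilon}]+\epsilon$.

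\paragraph{The trial function.}
Let $w$ and $\U$ be given by Section \ref{smooth} for $\F'$ and $\sigma'$. In the simply connected region $0<r<k$ we have $\F'=\F_{\epsilon}$, so $\V_{\epsilon}-\U=\nabla\chi$. The gradient of $\chi$ is bounded near the origin, and we can set $\chi(0)=0$. The function $u_{\epsilon}=e^{-w+i\chi}$ is Lipschitz near the origin, with $u_{\epsilon}(0)=1$ and $|u_{\epsilon}|\leq1$. It satisfies $(\nabla-i\V_{\epsilon})u_{\epsilon}=-(\nabla w+i\U)u_{\epsilon}$. So (\ref{goal}) and (\ref{jensen}) give
\begin{equation}
\label{trial}
\int_{r<k}d^{3}\x\,g^{2}\,|(\nabla-i\V_{\epsilon})u_{\epsilon}|^{2}\leq\kappa^{6}\,\Phi[\sigma]+\epsilon\ .
\end{equation}

On any compact set disjoint from $\Sigma$, $\V_{\epsilon}$ vanishes for small $\epsilon$. A subsequence of $u_{\epsilon}$ therefore converges weakly in $H^{1}_{\rm loc}(\mathbb{R}^{3}\setminus\Sigma)$ to a function $u$ with $|u|\leq1$. By lower semicontinuity,
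\begin{equation}
\label{limit}
\int d^{3}\x\,g^{2}|\nabla u|^{2}\leq\Phi[\sigma]\ .
\end{equation}

It remains to check that $u$ is admissible. Near an interior point of a patch, choose axes so that $\Sigma$ is a graph $x^{3}=z(\x_{\|})$, with ${\bf n}$ pointing upwards. Consider the vertical segments from $z-t$ to $z+t$, for a small fixed $t$. Because $n^{3}d\Sigma=d^{2}\x_{\|}$, the line integral $\theta_{\epsilon}(\x_{\|})$ of $\V_{\epsilon}$ along a segment is a two-dimensional smoothing of $\theta$, and it tends to $\theta$ uniformly. Integrating the covariant derivative along the segments, and using the Cauchy-Schwarz inequality and (\ref{trial}), we find
\[
\int d^{2}\x_{\|}\,\big|u_{\epsilon}(\x_{\|},z+t)-e^{i\theta_{\epsilon}}u_{\epsilon}(\x_{\|},z-t)\big|^{2}\leq Ct\ .
\]
The traces on the two shifted graphs converge in $L^{2}$. Letting $\epsilon\to0$ and then $t\to0$, we obtain $u_{+}=e^{i\theta}u_{-}$.

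Finally, we write $g(u-\zeta)=(1-\zeta)gu+\zeta g(u-1)$. The first term is in ${\cal H}$ by (\ref{limit}) and $|u|\leq1$. The functions $\zeta g(u_{\epsilon}-1)$ belong to ${\cal H}$, and they are bounded there by (\ref{ground}) and (\ref{trial}). So their limit, the second term, is also in ${\cal H}$. Thus $u$ is admissible, and (\ref{variational}) and (\ref{limit}) give $W\leq\Phi[\sigma]$. This completes the proof of (\ref{main}).

\end{document}
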